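\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Alexander polynomials and branched covers\\ for random Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characteristic polynomial of a large random integer matrix is expected to be irreducible, and its cokernel obeys a universal law. We consider both questions for the Alexander module of a random Seifert matrix whose genus tends to infinity. We prove unconditionally that the Alexander polynomial is irreducible with probability tending to $1$ when the entries are uniform on any fixed interval of at least $5\cdot 10^5$ integers. For every distribution of the entries which is nonconstant modulo $p$, we find the limiting law of the $p$-part of the homology of each cyclic branched cover of degree prime to $p$. Both results come from character sums over symmetric matrices.
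\end{abstract}

\section{Introduction\protect\footnote{MSC 2020: 60B20 (57K14, 11R09, 20G40)}\protect\footnote{Keywords: Seifert matrix, Alexander polynomial, character sums, finite symplectic group, Cohen-Lenstra measures}}

A basic problem about random integer matrices is to determine how their characteristic polynomials factor. Rivin proved irreducibility for long random products in symplectic groups of fixed rank \cite{rivin}. When the entries stay bounded and the size grows, different methods are needed. Eberhard treats matrices with independent entries, assuming either the extended Riemann hypothesis or that the entries are exactly uniform modulo a product of four primes \cite{eberhard}. Ferber, Jain, Sah and Sawhney treat symmetric sign matrices under the extended Riemann hypothesis \cite{fjss}. The companion problem concerns cokernels. Universal laws were found by Wood for symmetric matrices \cite{wood}, by Lee for Hermitian matrices \cite{lee}, by Cheong and Yu for polynomials in a matrix with independent entries \cite{cy}, and by Gorokhovsky for nearly symmetric matrices \cite{goro}.

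Here we take up the two problems for knots. A Seifert surface of genus $g$ is a disc with $2g$ bands, and we choose the twisting and linking numbers of the bands independently. We ask whether the Alexander polynomial of the boundary is irreducible as $g\to\infty$, and how the homology of its cyclic branched covers is distributed. The Alexander module is presented by a pencil in a matrix and its transpose, so it carries both a variable and a duality. We know of no earlier result on irreducibility in this model. For the homology, the double cover falls under Wood's theorem when $p$ is odd, and \cite{goro} is the closest work on the other specializations of the pencil. Our law for the homology needs only that the entries are nonconstant modulo $p$. Our irreducibility theorem needs them to be well spread modulo four primes, though not exactly uniform. We do not prove it for distributions of small support, such as entries in $\{0,1\}$, and we make no claim about models based on random knot diagrams.

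Section \ref{modules} sets up Seifert matrices and three measures on partitions. Section \ref{orbits} gives the facts we need on orbits of the finite symplectic group and on divisors of polynomials.

The character sums are evaluated in Section \ref{sums}. Theorem \ref{moments} computes the limit of
$$\EE\,|\Sur(C,M)|$$
for every finite module $M$, where $C$ is the Alexander module before localization, and Theorem \ref{equi} shows that the symplectic orbit of the Seifert form equidistributes exponentially fast. The main results follow in Section \ref{probs}: Theorem \ref{law} and Corollary \ref{covers} on branched covers, and Theorem \ref{irreducible} on irreducibility.

\section{Seifert matrices and finite modules}\label{modules}

This section fixes the model, and recalls how a random module is recognized from its moments.

\subsection{Seifert matrices}

Let $n=2g$, and let
$$N=\begin{pmatrix}0&I_g\\0&0\end{pmatrix},\qquad J=N-N^T.$$
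Fix a nonconstant integer-valued random variable $\xi$. A prime $p$ is \emph{admissible} if $\xi$ is nonconstant modulo $p$, which holds for all but finitely many $p$. Let $S$ be the symmetric $n\times n$ matrix whose entries $S_{ij}$, $i\leq j$, are independent copies of $\xi$, and put
$$V=S+N,\qquad\text{so that}\qquad V-V^T=J.$$
Let $K$ be any knot which bounds a surface of genus $g$ with Seifert matrix $V$. Such knots exist for every $V$. We refer to \cite{lickorish} for the knot theory used below. The Alexander module of $K$ is the cokernel of $V-tV^T$ over $\ZZ[t^{\pm1}]$, and the Alexander polynomial is $\Delta(t)=\det(V-tV^T)$. If $\Sigma_k$ is the $k$-fold cyclic cover of $S^3$ branched along $K$, then $H_1(\Sigma_k)$ is the quotient of the Alexander module by $t^k-1$.

With $z=t/(t-1)$ we have $V-tV^T=(1-t)(V-zJ)$. We therefore define
$$C=\ZZ[z]^n/(V-zJ)\ZZ[z]^n,\qquad \chi(z)=\det(zJ-V).$$
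Note that
\begin{equation}\label{transpose}
(V-zJ)^T=V-(1-z)J.
\end{equation}
Thus $\chi$ is monic of degree $n$ with $\chi(1-z)=\chi(z)$, and there is a monic $f\in\ZZ[y]$ of degree $g$ such that
\begin{equation}\label{polys}
\chi(z)=f(z^2-z),\qquad \Delta(t)=(1-t)^n\chi\big(t/(t-1)\big).
\end{equation}

\subsection{Three measures on partitions}

Let $\cO$ be the ring of integers of a finite unramified extension of $\QQ_p$, with residue field of size $Q$. For a partition $\mu$, with conjugate $\mu'$ and multiplicities $m_i(\mu)$, the module $M_\mu=\bigoplus_i\cO/p^{\mu_i}$ has
$$a_\mu=Q^{\sum_i(\mu_i')^2}\prod_{i\geq1}\prod_{j=1}^{m_i(\mu)}(1-Q^{-j})$$
automorphisms. We consider three types of square matrices over $\cO$: arbitrary matrices (the \emph{linear} type), Hermitian matrices when $Q=q^2$ (the \emph{unitary} type), and symmetric matrices when $p$ is odd (the \emph{orthogonal} type). Let $h_m$ be the proportion of invertible matrices among those of size $m$ and the given type. The classical values of $h_m$, and the definition of numbers $b_\mu$, are as follows.
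$$\begin{array}{c|c|c}
\text{type}&h_m&b_\mu\\ \hline
\text{linear}&\prod_{j\leq m}(1-Q^{-j})&1\\[2pt]
\text{unitary}&\prod_{j\leq m}(1+(-q)^{-j})&Q^{\sum_i(i-1/2)\mu_i}\\[2pt]
\text{orthogonal}&\prod_{j\leq m,\ j\text{ odd}}(1-Q^{-j})&Q^{\sum_i(i-1)\mu_i}
\end{array}$$
In each case $b_\mu\leq Q^{\sum_i(\mu'_i)^2/2}$. Put
\begin{equation}\label{measure}
\pi(\mu)=\frac{h_\infty b_\mu}{a_\mu}\prod_{i\geq1}h_{m_i(\mu)}.
\end{equation}
These measures appear in \cite{fw}, \cite{lee} and \cite{cklpw}, respectively. We repeat the computation, since we need all $Q$.

\begin{lemma}\label{haar}
Let $X$ be the cokernel of a Haar random matrix $H$ of size $n$ and of one of the three types. As $n\to\infty$,
$$\EE\,|\Sur(X,M_\mu)|\to b_\mu\qquad\text{and}\qquad\PP(X\cong M_\mu)\to\pi(\mu).$$
Moreover, $\pi$ is a probability measure.
\end{lemma}
\begin{proof}
There are $(1+o(1))|M_\mu|^n$ surjections $F:\cO^n\to M_\mu$. For each of them, we may change basis so that $\ker F=D\cO^n$, where $D=\mathrm{diag}(p^{\mu_1},\ldots,p^{\mu_n})$. Then $FH=0$ exactly when $p^{\mu_i}$ divides row $i$ of $H$ for all $i$, which has probability $b_\mu|M_\mu|^{-n}$. This gives the first limit.

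Given $FH=0$, the reduction of $D^{-1}H$ modulo $p$ is block triangular. Its diagonal blocks are independent and uniform of the given type, with sizes $m_i(\mu)$ and $n-\mu_1'$. The map $F$ induces an isomorphism $X\to M_\mu$ exactly when these blocks are invertible. Summing over $F$ and dividing by $a_\mu$ gives the second limit.

The moment for $\mu=(1)$ shows that the number of generators of $X$ is tight. The moment for $\mu=(e)$ shows that $X$ surjects onto $\cO/p^e$ with probability at most $2Q^{-e/2}$. So no mass is lost in the limit.
\end{proof}

\subsection{Moments}

The next lemma is an instance of the moment method of Wood \cite{wood}, and the proof is the inversion of Sawin and Wood \cite{sw}.

\begin{lemma}\label{unique}
Fix rings $\cO_1,\ldots,\cO_s$ as above, each with a type. For each $n$, let $X_i$ be a random finitely generated $\cO_i$-module, $1\leq i\leq s$. Suppose that for all partitions $\mu^{(1)},\ldots,\mu^{(s)}$,
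$$\EE\prod_i|\Sur(X_i,M_{\mu^{(i)}})|\to\prod_ib_{\mu^{(i)}}.$$
Then $\PP(X_i\cong M_{\mu^{(i)}}\text{ for all }i)\to\prod_i\pi(\mu^{(i)})$.
\end{lemma}
\begin{proof}
First let $s=1$. Fix $M=M_\mu$, and put $\ell=\mu_1'$. Let $W_j$ be $Q^{\binom j2}$ times the number of pairs consisting of a surjection $F:X\to M$ and a submodule of $\ker F$ with quotient isomorphic to $(\cO/p)^j$. If $\ker F$ needs $d$ generators, the number of such submodules is the Gaussian coefficient $\binom dj_Q$. For $d,k\geq1$ we have
$$\sum_{j<k}(-1)^jQ^{\binom j2}\binom dj_Q=(-1)^{k-1}Q^{\binom k2}\binom{d-1}{k-1}_Q,$$
while the sum is $1$ for $d=0$. Hence
\begin{equation}\label{bonf}
\Big|a_\mu\mathbf 1_{X\cong M}-\sum_{j<k}(-1)^jW_j\Big|\leq W_k.
\end{equation}
The groups $\Ext^1(M,(\cO/p)^j)$ and $\Hom(M,(\cO/p)^j)$ have the same order. So $W_j$ is $Q^{\binom j2}/|\GL(j,\FF_Q)|$ times the average of $|\Sur(X,E)|$ over the classes of extensions $E$ of $M$ by $(\cO/p)^j$. In particular, $\EE W_j$ has a limit $w_j$ which depends only on the numbers $b_\nu$.

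The extension classes are indexed by $\ell\times j$ matrices over $\FF_Q$. With constants depending on $M$, a proportion $O(Q^{-(\ell-r)j})$ of them have rank $r$. For these, $E$ needs $\ell+j-r$ generators and $|pE|\leq|M|$, so the limiting moment of $E$ is $O(Q^{(\ell+j-r)^2/2})$. Therefore
$$w_j=O\big(Q^{\binom j2-j^2+j^2/2}\big)=O(Q^{-j/2}).$$
By (\ref{bonf}), $a_\mu\PP(X\cong M)\to\sum_j(-1)^jw_j$. Applying this to the modules of Lemma \ref{haar} shows that the sum is $a_\mu\pi(\mu)$.

For general $s$, replace each indicator by its truncated sum. By (\ref{bonf}), the product changes by at most $\sum_iW_k^{(i)}\prod_{l\neq i}\sum_{j\leq k}W_j^{(l)}$. The limiting expectations factor by hypothesis, and we let $k\to\infty$.
\end{proof}

\section{The symplectic group and its orbits}\label{orbits}

Throughout this section $p$ is an odd prime. The group $\Sp(n,\FF_p)$ of the form $J$ acts on symmetric matrices by $Y\mapsto\gamma^TY\gamma$.

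\subsection{Orbit sizes}

We use the classical fact that every square matrix $B$ over a field satisfies $BT=TB^T$ for some invertible symmetric matrix $T$ \cite{tz}.

\begin{lemma}\label{orbitsize}
The orbit of a symmetric matrix $Y$ of rank $r$ has at least $p^{rn/32}$ elements.
\end{lemma}
\begin{proof}
Let $a$ be the largest rank of a restriction of the form $Y$ to a Lagrangian subspace. As the group is transitive on these subspaces, we may assume
$$Y=\begin{pmatrix}A&B\\B^T&D\end{pmatrix},\qquad\rk A=a,\quad\rk D\leq a.$$
Choose $T$ invertible and symmetric with $BT=TB^T$. The graph of $T$ is Lagrangian, and $Y$ restricts to it as $A+2BT+TDT$. Thus $\rk B\leq3a$, and $r\leq8a$.

For every symmetric $U$, the symplectic matrix $\left(\begin{smallmatrix}I&U\\0&I\end{smallmatrix}\right)$ replaces $B$ by $B+AU$. The linear map $U\mapsto AU$ has rank $\binom{g+1}2-\binom{g-a+1}2\geq ag/2\geq rn/32$.
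\end{proof}

\subsection{Characteristic polynomials}

For $\phi\in\FF_p[y]$, write $|\phi|=p^{\deg\phi}$. The letter $\phi$ will denote a monic irreducible polynomial.

\begin{lemma}\label{density}
Let $S$ be uniform among symmetric matrices over $\FF_p$, and define $f$ by (\ref{polys}). The density $w$ of $f$ with respect to the uniform measure on monic polynomials of degree $g$ has $L^2$ norm bounded independently of $g$.
\end{lemma}
\begin{proof}
The matrix $X=J^{-1}V-\frac12I$ is uniform in the Lie algebra $\mathfrak{sp}(n,\FF_p)$, and its characteristic polynomial is $f(x^2-\frac14)$. We use two standard facts. First, the semisimple elements with this characteristic polynomial form one orbit. Their centralizer $Z$ has one factor for each $\phi$ dividing $f$, namely $\GL(m,\FF_{|\phi|})$, $\mathrm U(m,\FF_{|\phi|^2})$ or $\Sp(2m,\FF_p)$, where $m$ is the multiplicity of $\phi$ and the last case occurs only for $\phi=y+\frac14$ (see \cite{ss}). Second, the Lie algebra of $Z$ has $p^{\dim Z-g}$ nilpotent elements \cite{springer}. By the Jordan decomposition,
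$$w(f)=\frac{|\Sp(n,\FF_p)|}{p^{\dim\Sp(n)}}\cdot\frac{p^{\dim Z}}{|Z|}\leq\prod_{\phi\mid f}\prod_{i\geq1}(1-|\phi|^{-i})^{-1}\leq\prod_{\phi\mid f}\Big(1+\frac3{|\phi|}\Big).$$
So $w(f)^2\leq\prod_{\phi\mid f}(1+9/|\phi|)$. A fixed polynomial $h$ divides a uniform $f$ with probability at most $p^{-\deg h}$. The mean of $w^2$ is therefore at most $\prod_\phi(1+9/|\phi|^2)<\infty$.
\end{proof}

\subsection{Degrees of divisors}

The use of four primes in the next lemma is due to Bary-Soroker and Kozma \cite{bk}, and rests on the work of Pemantle, Peres and Rivin \cite{ppr} and of Eberhard, Ford and Green \cite{efg} on permutations. We include a proof of the form we need.

\begin{lemma}\label{four}
Let $f_1,\ldots,f_4$ be independent uniform monic polynomials of degree $g$ over four fixed fields of odd prime order. The probability that, for some $d$ with $D\leq d\leq g/2$, all four have a divisor of degree $d$ tends to $0$ as $D\to\infty$, uniformly in $g$.
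\end{lemma}
\begin{proof}
Work over one field $\FF_p$. Let $\Omega_d$ count the irreducible factors of degree at most $d$, with multiplicity. For $0<u\leq3/2$, let $A_m$ be the mean of $u^{\Omega_d}$ on monic polynomials of degree $m$. The Euler product gives $\sum_mA_mx^m=\exp(\sum_jc_jx^j/j)$, where $c_j\geq0$ and, with $\theta=\sqrt3/2$,
$$c_j=u+O(\theta^j)\quad(j\leq d),\qquad c_j=1+O(\theta^j)\quad(j>d).$$
Since $mA_m=\sum_{j\leq m}c_jA_{m-j}$, for $m\geq d$ we obtain
\begin{equation}\label{tilt}
A_m=O\Big(\frac1m\sum_{i<m}A_i\Big)=O\Big(\frac1m\exp\sum_{j\leq m}\frac{c_j}j\Big)=O(d^{u-1}).
\end{equation}

Call a polynomial of degree $g$ \emph{regular} if $\Omega_d\leq1.05\log d$ whenever $D\leq d\leq g/2$. For $u=1.02$, Markov's inequality and (\ref{tilt}) give $\PP(\Omega_d>u\log d)=O(d^{u-1-u\log u})$, and the exponent is negative. Summing over the powers of $2$ between $D$ and $g$, we see that all four polynomials are regular with probability tending to $1$ as $D\to\infty$, uniformly in $g$.

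Now apply (\ref{tilt}) with $u=1/2$ in degrees $d$ and $g-d$. The mean of $2^{-\Omega_d}$ times the number of monic divisors of degree $d$ is $O(1/d)$. So the probability of being regular and having such a divisor is $O(d^{1.05\log2-1})=O(d^{-0.27})$. The fourth powers of these bounds are summable.
\end{proof}

\section{Character sums}\label{sums}

This section contains the two computations on which the main results depend. We write $e(x)=e^{2\pi ix}$.

\subsection{Moments of the Alexander module}

For a finite $\ZZ[z]$-module $M$, let $\beta(M)$ be the number of alternating biadditive forms $b:M\times M\to\QQ/\ZZ$ such that
\begin{equation}\label{invariant}
b((1-z)x,y)=b(x,zy)\qquad\text{for all }x,y\in M.
\end{equation}
The proof below follows the Fourier method of \cite{wood}. The action of $z$ contributes a Gauss sum to each main term, and this selects the forms (\ref{invariant}).

\begin{theorem}\label{moments}
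Let $M$ be a finite $\ZZ[z]$-module whose order is divisible only by admissible primes. There is $c>0$, depending on $M$ and $\xi$, such that
$$\EE\,|\Sur(C,M)|=\beta(M)+O(e^{-cn}).$$
\end{theorem}
\begin{proof}
We may assume $M\neq0$. As $J$ is invertible, the standard basis generates $C$ as a group. So a surjection $C\to M$ is a row vector $F\in M^n$ whose entries generate the group $M$, and which satisfies $FS=A(F)$, where $A(F)=zFJ-FN$.

Let $M^*=\Hom(M,\QQ/\ZZ)$. On $W=M\oplus M^*$ consider the quadratic form $\kappa(x,\psi)=\psi(x)$, and its polar form $\langle\ ,\ \rangle$, which is nondegenerate. By orthogonality of characters,
\begin{equation}\label{expand}
\EE\,|\Sur(C,M)|=\frac1{|M|^n}\sum_w e\Big(-\sum_jG_j(A(F)_j)\Big)\prod_i\EE\,e(\xi\kappa(w_i))\prod_{i<j}\EE\,e(\xi\langle w_i,w_j\rangle),
\end{equation}
where $w_i=(F_i,G_i)$, and the sum is over those $w\in W^n$ for which $F$ generates $M$. By admissibility, there is $0<\rho<1$ such that $|\EE\,e(\xi u)|\leq\rho$ for every nonzero $u\in|M|^{-1}\ZZ/\ZZ$.

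Fix $0<\delta<1/|W|$ so small that $\sum_{k\leq|W|\delta n}\binom nk|W|^k\leq(3/2)^n$ for all $n$. Call an element of $W$ \emph{frequent} if it occurs at least $\delta n$ times in $w$. Let $L$ be the subgroup generated by the frequent elements, and let $k\leq|W|\delta n$ be the number of $i$ with $w_i\notin L$. There are boundedly many choices of $L$, and we bound the contribution of each to (\ref{expand}).
\begin{enumerate}
\item[(a)] Suppose $L\not\subseteq L^\perp$. Two frequent elements, possibly equal, are not orthogonal. The contribution is at most $|M|^n\rho^{\delta n(\delta n-1)/2}$.
\item[(b)] Suppose $L\subsetneq L^\perp$. Since $|L||L^\perp|=|M|^2$, the order of $L$ is a proper divisor of $|M|$. The contribution is at most $(3/4)^n$.
\item[(c)] Suppose $L=L^\perp$ and $k\geq1$. Each $w_i\notin L$ fails to be orthogonal to some frequent element. The contribution is at most $\sum_{k\geq1}(n|W|\rho^{\delta n})^k$.
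\item[(d)] Suppose $L=L^\perp$, $k=0$, and $\kappa$ is nonzero on $L$. As $\kappa$ is additive on $L$, it is nonzero on a frequent element. The contribution is at most $\rho^{\delta n}$.
\end{enumerate}
All of these are exponentially small. In the remaining case, $w\in L^n$, $|L|=|M|$, $\kappa$ vanishes on $L$, and $L$ projects onto $M$. Thus $L=\{(x,b(x,\cdot))\mid x\in M\}$ for a unique alternating form $b$, and all the expectations on the right of (\ref{expand}) are $1$. Conversely, for each $b$, all but an exponentially small proportion of $L^n$ falls under this case.

Put $x=F_i$ and $y=F_{g+i}$. Then $A(F)_i=-zy$ and $A(F)_{g+i}=(z-1)x$. So, up to an exponentially small error, (\ref{expand}) equals
$$\sum_b\Big(\frac1{|M|^2}\sum_{x,y\in M}e\big(b(x,zy)-b((1-z)x,y)\big)\Big)^g.$$
The phase is biadditive in $x$ and $y$. The inner average is therefore $1$ if (\ref{invariant}) holds, and lies in $(0,1/2]$ otherwise.
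\end{proof}

\subsection{Equidistribution of orbits}

For an odd squarefree integer $P$, put
$$\eta_P=\sum_{a\in\ZZ/P}|\EE\,e(a\xi/P)|.$$
Conditions on such Fourier norms were used for polynomials with independent coefficients by Bary-Soroker, Koukoulopoulos and Kozma \cite{bkk}.

\begin{theorem}\label{equi}
Suppose $\eta_P<3^{1/64}$. The $\Sp(n,\ZZ/P)$-orbit of $(V+V^T)/2$ modulo $P$ is within total variation distance $O(e^{-cn})$ of the orbit of a uniform symmetric matrix over $\ZZ/P$, for some $c>0$.
\end{theorem}
\begin{proof}
Let $B=(V+V^T)/2$, which is a translate of $S$. For $Y$ symmetric over $\ZZ/P$, let $\hat\nu(Y)=\EE\,e(\mathrm{tr}(YB)/P)$. These are all the Fourier coefficients of the law of $B$, and
\begin{equation}\label{product}
|\hat\nu(Y)|=\prod_i|\EE\,e(Y_{ii}\xi/P)|\prod_{i<j}|\EE\,e(2Y_{ij}\xi/P)|.
\end{equation}
Averaging the law of $B$ over the group does not change the law of its orbit, and replaces $\hat\nu$ by its mean on each orbit. By Parseval's identity, the distance in question is at most
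\begin{equation}\label{parseval}
\Big(\sum_{O\neq\{0\}}\frac1{|O|}\Big|\sum_{Y\in O}\hat\nu(Y)\Big|^2\Big)^{1/2}\leq\sum_{Y\neq0}\frac{|\hat\nu(Y)|}{|O_Y|^{1/2}},
\end{equation}
where $O$ runs over the orbits and $O_Y$ is the orbit of $Y$.

Let $r(Y)$ be the sum of the ranks of $Y$ modulo the primes dividing $P$. By Lemma \ref{orbitsize}, $|O_Y|\geq3^{r(Y)n/32}$. A symmetric matrix over a field has an invertible principal submatrix whose size is its rank. So if $r(Y)=r\geq1$, there is a set $I$ of indices, with $1\leq|I|\leq r$, such that the principal submatrix on $I$ has the same rank as $Y$ modulo each $p\mid P$. There are at most $n^r$ such sets. For a given $I$, a matrix with this property is determined by its rows in $I$, because the Schur complements vanish. These rows contain at most $rn$ entries. Bounding the other factors of (\ref{product}) by $1$, we get
$$\sum_{r(Y)=r}|\hat\nu(Y)|\leq n^r\eta_P^{rn}.$$
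Hence (\ref{parseval}) is at most $\sum_{r\geq1}\big(n\,\eta_P^n\,3^{-n/64}\big)^r$.
\end{proof}

\section{Branched covers and irreducibility}\label{probs}

We now turn the two character sums into statements about the knot $K$.

\subsection{Homology of branched covers}

By a \emph{point} over $p$ we mean a generator $\zeta$ of the ring of integers $\cO=\ZZ_p[\zeta]$ of a finite unramified extension of $\QQ_p$, of one of the following types. It is \emph{linear} if the residues of $\zeta$ and $1-\zeta$ are not conjugate over $\FF_p$. It is \emph{unitary} if $1-\zeta$ is a conjugate of $\zeta$ over $\QQ_p$ other than $\zeta$. It is \emph{orthogonal} if $p$ is odd and $\zeta=1/2$. Two points $\zeta,\zeta'$ are \emph{related} if they lie over the same prime, and the residue of $\zeta'$ is conjugate to that of $\zeta$ or of $1-\zeta$. Let
$$C_\zeta=\cO^n/(V-\zeta J)\cO^n,$$
and let $\pi_\zeta$ be the measure (\ref{measure}) for the ring $\cO$ and the type of $\zeta$.

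\begin{theorem}\label{law}
Let $\zeta_1,\ldots,\zeta_s$ be pairwise unrelated points over admissible primes. Then, as $g\to\infty$,
$$\PP\big(C_{\zeta_i}\cong M_{\mu^{(i)}}\text{ for all }i\big)\to\prod_i\pi_{\zeta_i}(\mu^{(i)}).$$
\end{theorem}
\begin{proof}
Let $M=\bigoplus_iM_{\mu^{(i)}}$, where $z$ acts on the $i$th summand by $\zeta_i$. The summands are supported at distinct maximal ideals of $\ZZ[z]$, so
$$|\Sur(C,M)|=\prod_i|\Sur(C_{\zeta_i},M_{\mu^{(i)}})|.$$
By Theorem \ref{moments} and Lemma \ref{unique}, it is enough to show that $\beta(M)=\prod_ib_{\mu^{(i)}}$ for all choices of the partitions. Condition (\ref{invariant}) forces summands at unrelated points to be orthogonal. We may therefore assume $M=M_\mu$.

At a linear point, (\ref{invariant}) forces $b=0$, so $\beta(M)=1$. At an orthogonal point it imposes no condition, so $\beta(M)=|\wedge^2M|=b_\mu$. At a unitary point, let $a\mapsto\bar a$ be the involution of $\cO$ with $\bar\zeta=1-\zeta$. By trace duality, the biadditive forms satisfying (\ref{invariant}) are the traces of uniquely determined sesquilinear forms $h:M\times M\to\cO[1/p]/\cO$. If $b$ is alternating, then $h(y,x)=-\overline{h(x,y)}$. The converse also holds, even for $p=2$, since $h(x,x)$ then has relative trace zero. On the standard generators of $M$, such a form has $Q^{\mu_j}$ possible entries in position $(i,j)$ for $i<j$, and $Q^{\mu_j/2}$ in position $(j,j)$. Again $\beta(M)=b_\mu$.
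\end{proof}

\begin{corollary}\label{covers}
Let $p$ be admissible, with $p\nmid k$. Let $\omega$ run over the $k$th roots of unity other than $1$ in $\overline{\QQ}_p$, up to conjugacy and inversion, and put $\zeta=\omega/(\omega-1)$. Then $H_1(\Sigma_k)\otimes\ZZ_p$ converges in distribution to
$$\bigoplus_{\zeta\text{ linear}}(X_\zeta\oplus X_\zeta)\ \oplus\bigoplus_{\zeta\text{ not linear}}X_\zeta,$$
where the modules $X_\zeta$ are independent with laws $\pi_\zeta$. Here $\zeta$ is orthogonal if $\omega=-1$, unitary if $\omega\neq-1$ and $\omega$ is conjugate to $\omega^{-1}$, and linear otherwise.
\end{corollary}
\begin{proof}
The ring $\ZZ_p[t]/(t^k-1)$ is the product of the rings $\ZZ_p[\omega]$ over all $k$th roots of unity up to conjugacy. The root $1$ contributes nothing, since $\det J=1$. Any other root has $\ZZ_p[\omega]=\ZZ_p[\zeta]$, and contributes $C_\zeta$. Inverting $\omega$ replaces $\zeta$ by $1-\zeta$, and $C_{1-\zeta}\cong C_\zeta$ by (\ref{transpose}). As the $k$th roots of unity have distinct residues, Theorem \ref{law} applies.
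\end{proof}

For example, the probability that $H_1(\Sigma_3;\FF_p)=0$ tends to $\prod_{j\geq1}(1-p^{-j})$ if $p\equiv1\pmod3$, and to $\prod_{j\geq1}(1+(-p)^{-j})$ if $p\equiv2\pmod3$.

\subsection{The Alexander polynomial}

Theorem \ref{law} already rules out two kinds of factorization, with no assumption on $\xi$ beyond its being nonconstant.

\begin{lemma}\label{small}
Fix $D\geq1$. With probability tending to $1$ as $g\to\infty$,
\begin{enumerate}
\item[(a)] $\chi$ has no irreducible factor over $\QQ$ of degree at most $D$, and
\item[(b)] $|\det(V+V^T)|$ is not a square.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $p$ be odd and admissible. Every element of $\overline\FF_p$ is the residue of a point: write it as $\frac12+u$, and take the Teichm\"uller lift of $u$. Choose pairwise unrelated points representing all the elements of degree at most $D$. Then $\chi$ has no irreducible factor of degree at most $D$ modulo $p$ exactly when $C_\zeta=0$ for each of these points.

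For each $d$, there are at most $p^d$ chosen linear or orthogonal points of degree $d$. There are also at most $p^d$ chosen unitary points of degree $2d$, as $u^2\in\FF_{p^d}$ for these. In either case,
$$\pi_\zeta(\emptyset)=h_\infty\geq\prod_{j\geq1}(1-p^{-dj})\geq\exp(-2p^{-d}).$$
So the event that $\chi$ has no such factor modulo $p$ has limiting probability at least $e^{-4D}$. By Theorem \ref{law}, these events are asymptotically independent for any $s$ primes, and each of them implies (a). The upper limit of the probability that (a) fails is thus at most $(1-e^{-4D})^s$, for every $s$.

(b) If $C_{1/2}\cong\ZZ/p$ at an odd prime $p$, then $p$ divides $\det(V+V^T)$ exactly once. For admissible $p$, this has limiting probability $h_\infty/p\geq1/(2p)$. These events are asymptotically independent, and $\sum_p1/p$ diverges.
\end{proof}

\begin{theorem}\label{irreducible}
Suppose $\eta_P<3^{1/64}$ for some product $P$ of four distinct odd primes. Then $\Delta(t)$ has degree $2g$ and is irreducible over $\QQ$, with probability tending to $1$ as $g\to\infty$. The hypothesis holds if $\xi$ is uniform on $L\geq5\cdot10^5$ consecutive integers.
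\end{theorem}
\begin{proof}
Let $E_D$ be the event that, for some $d$ with $D\leq d\leq g/2$, the polynomial $f$ has a divisor of degree $d$ modulo each $p\mid P$. Suppose first that $S$ is uniform modulo $P$. The four reductions of $f$ are then independent. By Lemmas \ref{density} and \ref{four} and the Cauchy-Schwarz inequality, $\PP(E_D)\to0$ as $D\to\infty$, uniformly in $g$. Now
$$\chi(\tfrac12+x)=\det\big(xJ-(V+V^T)/2\big),$$
so $E_D$ depends only on the orbit of $(V+V^T)/2$ modulo $P$. By Theorem \ref{equi}, for our matrix $S$ we have
$$\lim_{D\to\infty}\limsup_{g\to\infty}\PP(E_D)=0.$$
A factor of $f$ of degree less than $D$ gives a factor of $\chi$ of degree less than $2D$. By Lemma \ref{small}(a), it follows that $f$ is irreducible with probability tending to $1$.

Suppose that $f$ is irreducible and $\chi$ is not. Every root $\theta$ of $\chi$ has degree divisible by $g$, since $\theta^2-\theta$ has degree $g$. So $\chi$ has a monic irreducible factor $h\in\ZZ[z]$ of degree $g$, and $\theta\mapsto\theta^2-\theta$ maps the roots of $h$ bijectively to those of $f$. Therefore $\chi(z)=(-1)^gh(z)h(1-z)$, and
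$$|\det(V+V^T)|=2^n|\chi(1/2)|=\big(2^gh(1/2)\big)^2.$$
By Lemma \ref{small}(b), this has probability tending to $0$. Finally, if $\chi$ is irreducible, then (\ref{polys}) shows that $\Delta$ is irreducible of degree $2g$.

For the last statement, take $P=3\cdot5\cdot7\cdot11=1155$. For $0<|a|<P/2$ we have $|\EE\,e(a\xi/P)|\leq P/(2L|a|)$. Hence
$$\eta_P\leq1+\frac PL\sum_{a=1}^{577}\frac1a<1+\frac{7\cdot1155}{5\cdot10^5}<1.017<3^{1/64}.\qedhere$$
\end{proof}

\begin{corollary}
Under the hypothesis of Theorem \ref{irreducible}, with probability tending to $1$ the knot $K$ is prime, has genus $g$, and is not concordant to any knot of smaller genus.
\end{corollary}
\begin{proof}
Suppose $\Delta$ is irreducible of degree $2g$, and let $K'$ be concordant to $K$. By the Fox-Milnor condition, $\Delta\Delta_{K'}$ equals $h(t)h(t^{-1})$ up to a unit, for some $h$. As $\Delta$ is reciprocal, it divides this product an even number of times, and so it divides $\Delta_{K'}$. Thus $K'$ has genus at least $g$, and $K$ has genus exactly $g$. If $K$ is a connected sum of two knots, then one of them has Alexander polynomial $\Delta$, and hence genus at least $g$. The other is trivial by additivity of the genus.
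\end{proof}

\end{document}
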